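\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainresult}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{\rightsquigarrow}

\title[Colouring triangulated spheres]{Colouring the 1-skeleton of a triangulated sphere with any number of colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joswig and Planken used divisibility conditions at the $(d-2)$-cells to describe the triangulations of $\Sbb^d$ that can be coloured with $d+1$ and with $d+2$ colours, respectively. Planken asked for a characterisation for $d+k$ colours when $k\geq 3$.

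We give one for all $d,k\geq 2$. The 1-skeleton is $(d+k)$-colourable exactly when the $(d-1)$-cells of some iterated subdivision can be given $k-1$ labels so that the word around each $(d-2)$-cell can be erased by deleting blocks $iii$ and $ijij$. For $k=2$ this is divisibility by three. We also prove that the labels cannot be dropped: for $d,k\geq3$, no set of permitted degrees of $(d-2)$-cells characterises $(d+k)$-colourability, however often one subdivides.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How can the chromatic number of a triangulated sphere be read off from local conditions? We call a triangulation of $\Sbb^d$ \emph{$n$-colourable} if its 1-skeleton is. The \emph{degree} of a $(d-2)$-cell is the number of $(d-1)$-cells containing it, and these numbers are the \emph{degrees} of the triangulation. A \emph{subdivision} arises by choosing some chambers and coning each of them from a new interior vertex.

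Heawood~\cite{Heawood} related 3-colourings and 4-colourings of plane triangulations to degrees divisible by two and by three. Both of his criteria have been carried over to all dimensions.

\begin{thm}[Joswig~\cite{Joswig}, Planken~\cite{Planken}]\label{thm:known}
For every triangulation $C$ of $\Sbb^d$ with $d\geq2$:
\begin{enumerate}
\item $C$ is $(d+1)$-colourable if and only if all its degrees are even \textup{(Joswig)};
\item $C$ is $(d+2)$-colourable if and only if it has a subdivision all of whose degrees are divisible by three \textup{(Planken)}.
\end{enumerate}
\end{thm}

For $d\geq3$ the chromatic numbers of triangulations of $\Sbb^d$ are unbounded, so this covers only the first two of infinitely many cases. The others were left as an open problem.

\begin{que}[Planken~\cite{Planken}]\label{que:main}
Given $d,k\geq3$, is there a structural characterisation of the $(d+k)$-colourable triangulations of $\Sbb^d$?
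\end{que}

We answer this with one local rule, which depends on neither $d$ nor $k$. If the $(d-1)$-cells of a triangulation carry labels, then reading them around a $(d-2)$-cell gives a cyclic word. A \emph{triple} is a block $iii$ of consecutive letters, and a \emph{quadruple} is a block $ijij$ with $i\neq j$. A word is \emph{erasable} if it can be reduced to the empty word by successively deleting triples and quadruples.

\begin{mainresult}\label{thm:main}
For all $d,k\geq2$ and every triangulation $C$ of $\Sbb^d$, the following are equivalent.
\begin{enumerate}
\item $C$ is $(d+k)$-colourable.
\item The $(d-1)$-cells of some iterated subdivision of $C$ can be labelled with $1,\dots,k-1$ so that the word around every $(d-2)$-cell is erasable.
\end{enumerate}
The number of rounds of subdivision in \textup{(2)} can be bounded in terms of $d$ and $k$. For $k=2$, one round suffices.
\end{mainresult}

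A word in one letter is erasable exactly when its length is divisible by three, so the case $k=2$ is Theorem~\ref{thm:known}(2). For an example with $d=k=3$, take the join of two 3-cycles, whose 1-skeleton is $K_6$. Label a triangle $i$ if it contains an edge of the $i$-th cycle. The words around the edges are then $111$, $222$ and $1212$.

The most direct answer to Question~\ref{que:main} would use no labels. It would replace the multiples of three in Theorem~\ref{thm:known}(2) by some other set of degrees, depending on $d$ and $k$. Our second result shows that there is no such set.

\begin{mainresult}\label{thm:nogo}
Let $d\geq3$, and let $S$ be a set of positive integers such that every $(d+3)$-colourable triangulation of $\Sbb^d$ has an iterated subdivision with all degrees in $S$. Then the triangulations of $\Sbb^d$ with all degrees in $S$ have unbounded chromatic number.

Consequently, for $d\geq3$ and $k\geq1$ the following are equivalent.
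\begin{enumerate}
\item There is a set $S$ such that the $(d+k)$-colourable triangulations of $\Sbb^d$ are exactly those having an iterated subdivision with all degrees in $S$.
\item $k\leq2$.
\end{enumerate}
This equivalence also holds with `subdivision' in place of `iterated subdivision'.
\end{mainresult}

To prove Theorem~\ref{thm:main}, we keep the $k-1$ colours that a chamber does not use in $k-1$ numbered slots. On crossing a $(d-1)$-cell with label $i$, the vertex that we reach takes the colour in slot $i$, and the colour of the vertex that we leave goes into that slot. Around a $(d-2)$-cell these exchanges act as 3-cycles, and triples and quadruples are the relators in Carmichael's presentation of the alternating group. The work lies in subdividing so that a given colouring arises in this way, and so that relators only ever have to be deleted.

Theorem~\ref{thm:nogo} rests on the following construction.

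\begin{lem}[Prescribed Degree Lemma]\label{lem:degrees}
Let $d\geq3$. Let $S$ be an infinite set of positive integers that contains $3$, $6$ and some $s\geq5$ not divisible by three. Then the $(d-1)$-skeleton of every triangulation of $\Sbb^d$ is contained in a triangulation of $\Sbb^d$ with all degrees in $S$.
\end{lem}

\subsection{Related work}
Moving a colouring from chamber to chamber is a method of Fisk~\cite{Fisk} and Joswig~\cite{Joswig}; see also Izmestiev~\cite{Izmestiev} and, for a recent application, Enami~\cite{Enami}. Planken's Local-Global Colouring Lemma~\cite{Planken} formulates it for any number of colours, with unspecified bijections between the colourings of adjacent chambers. Our Lemma~\ref{lem:transport} is an instance of this method. We also take from~\cite{Planken} the idea of subdividing the chambers of one sign.

For $d=3$, the two parts of Theorem~\ref{thm:known} have reformulations in terms of edge-colourings~\cite{CNS,Planken}, which we do not pursue. Also for $d=3$, Luo~\cite{Luo} studied Thurston's gluing equations over commutative rings. On $\Sbb^3$, his developing map turns a solution over $\mathbb F_q$ into a proper colouring by the $q+1$ points of the projective line. Lemma~\ref{lem:degrees} is in the spirit of Eberhard-type theorems for surfaces, such as~\cite{DGMS}.

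\subsection{Organization of the paper}
Section~\ref{sec:def} fixes notation, and Section~\ref{sec:transport} explains how labels transport colourings. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, the Prescribed Degree Lemma in Section~\ref{sec:degrees}, and Theorem~\ref{thm:nogo} in Section~\ref{sec:nogo}. Section~\ref{sec:outlook} lists what remains open.

\section{Definitions and Terminology}\label{sec:def}

\subsection{Topology}
A \emph{triangulation of $\Sbb^d$} is a combinatorial $d$-sphere, as in the published version of~\cite{Planken}. Its simplices are its \emph{cells}, and its $d$-cells are its \emph{chambers}. We identify cells with their vertex sets and write $g+u$ and $t-u$ for adding and removing a vertex. The \emph{facets} of a cell $t$ are the cells $t-u$ with $u\in t$. The $(d-1)$-cells and chambers containing a $(d-2)$-cell $f$ alternate in a cycle around $f$, so the degree $\deg f$ is also the number of chambers containing $f$.

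\emph{Subdividing} a chamber $t$ replaces it by its \emph{children} $t_u=t-u+v$ for $u\in t$, where $v$ is a new vertex, the \emph{centre}. In one \emph{round} we subdivide an arbitrary, possibly empty, set of chambers. A \emph{subdivision} is the result of one round, and an \emph{iterated subdivision} is the result of finitely many. All cells of dimension less than $d$ survive these operations.

The \emph{dual graph} has the chambers as vertices and the $(d-1)$-cells as edges. We use the following standard facts; see~\cite{Hatcher,RS}.
\begin{itemize}
\item[(T1)] The dual graph is connected, and attaching a disc along the cycle around each $(d-2)$-cell makes it simply connected. (The result is the 2-skeleton of the dual cell decomposition of $\Sbb^d$.)
\item[(T2)] The chambers containing a given vertex span a connected subgraph of the dual graph.
\item[(T3)] Deleting an open chamber or an open vertex star from a triangulation leaves a PL ball. Two PL balls glued along their boundaries form a PL sphere.
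\end{itemize}

\subsection{Words}
Let $k\geq2$ and $L=\{1,\dots,k-1\}$. A \emph{labelling} assigns an element of $L$ to every $(d-1)$-cell. Maps are composed from right to left. Take two further symbols $a,b$, and for $i\in L$ let $x_i$ be the 3-cycle $a\mapsto b\mapsto i\mapsto a$ on $\{a,b\}\cup L$.

\begin{fact}[Carmichael~\cite{Carmichael}; see also~\cite{GKKL}]\label{fact:carmichael}
The permutations $x_i$ generate the alternating group $A_{k+1}$ on $\{a,b\}\cup L$, and the relations $x_i^3=1$ and $(x_ix_j)^2=1$ for $i\neq j$ form a presentation of it.
\end{fact}

The \emph{product} of a word $\lambda_1\cdots\lambda_N$ over $L$ is $x_{\lambda_1}\cdots x_{\lambda_N}$. The word is \emph{balanced} if its product is the identity. This property is invariant under cyclic shifts. It is also invariant under reversal, since conjugation by $(a\;b)$ inverts every $x_i$. A labelling is \emph{balanced} if the word around every $(d-2)$-cell is.

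The monoid presented by the relations in Fact~\ref{fact:carmichael} is a group, because $x_i^2$ is inverse to $x_i$. Hence a word is balanced if and only if it can be turned into the empty word by inserting and deleting triples and quadruples. In particular, erasable words are balanced.

\section{The Transport Lemma}\label{sec:transport}

A \emph{state} of a chamber $t$ is a bijection $\sigma\colon t\sqcup L\to\{1,\dots,d+k\}$. Its \emph{view} at the facet $g=t-u$ is the map $\omega$ on $\{0\}\cup L$ given by
\[
\omega(0)=\sigma(u),\qquad \omega(i)=\sigma(i)\quad(i\in L).
\]
Thus $\omega$ lists the $k$ colours that do not occur on $g$. Let $\tau_i$ denote the transposition $(0\;i)$.

\begin{dfn}[Good cell]
Suppose that the two chambers containing a $(d-1)$-cell $g$ with label $i$ have been given states. Then $g$ is \emph{good} if these states agree on the vertices of $g$ and their views $\omega,\omega'$ at $g$ satisfy $\omega'=\omega\tau_i$.
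\end{dfn}

\begin{lem}[Transport Lemma]\label{lem:transport}
A labelling of a triangulation of $\Sbb^d$ is balanced if and only if the chambers can be given states that make every $(d-1)$-cell good. In that case the triangulation is $(d+k)$-colourable.
\end{lem}

\begin{proof}
Given a state on one side of a $(d-1)$-cell $g$, exactly one state on the other side makes $g$ good. We call it the \emph{transport} of the first. The transports across $g$ in the two directions are mutually inverse.

Let $f$ be a $(d-2)$-cell, let $t_j=f+w_j+w_{j+1}$ for $j\in\Zbb_N$ be the chambers around it, and let $\lambda_j$ be the label of $f+w_j$. For a state $\sigma$ of $t_j$ define $\hat\sigma$ on $\{a,b\}\cup L$ by $\hat\sigma(a)=\sigma(w_j)$, $\hat\sigma(b)=\sigma(w_{j+1})$ and $\hat\sigma|_L=\sigma|_L$. Transport from $t_{j-1}$ to $t_j$ keeps the colours on $f$ and replaces $\hat\sigma$ by $\hat\sigma x_{\lambda_j}$. So a state returns to itself after one turn around $f$ if and only if $\lambda_1\cdots\lambda_N$ is balanced.

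This proves the `if' direction. Conversely, if the labelling is balanced, then by (T1) transport along every closed walk in the dual graph is the identity. Transporting one state to all chambers therefore makes every $(d-1)$-cell good.

Finally, if all $(d-1)$-cells are good, then by (T2) all chambers at a vertex give it the same colour. This colouring is proper, since every edge lies in a chamber and states are injective.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We need two tools. The first changes the view at one facet of a chamber without disturbing the others. The second turns balanced words into erasable ones.

\subsection{Changing one view}
Let $t$ be a chamber with state $\sigma$, and let $i\in L$. To \emph{$i$-subdivide} $t$, we subdivide it with centre $v$, label all new $(d-1)$-cells $i$, and give the child $t_u$ the state $\sigma_u$ with
\[
\sigma_u(v)=\sigma(i),\qquad \sigma_u(i)=\sigma(u),\qquad \sigma_u=\sigma\text{ elsewhere}.
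\]
At the cell $t_u\cap t_{u'}$, the two views have the entries $(\sigma(u'),\sigma(u))$ and $(\sigma(u),\sigma(u'))$ in positions $(0,i)$, and they agree elsewhere. So every new $(d-1)$-cell is good. At each facet of $t$, the view $\omega$ from inside $t$ is replaced by $\omega\tau_i$.

\begin{lem}\label{lem:twist}
Let $t$ be a chamber with a state, let $g$ be a facet of $t$, and let $i,j\in L$ be distinct. We can perform two rounds of subdivision inside $t$, and choose labels and states for the new cells, so that:
\begin{enumerate}
\item the vertices of $t$ keep their colours, and all new $(d-1)$-cells are good;
\item the view $\omega$ at $g$ from inside $t$ becomes $\omega\tau_i\tau_j$;
\item the views at the other facets of $t$ are unchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=t-u$. First $i$-subdivide $t$. Then $j$-subdivide $t_u$ and $i$-subdivide every other child. Finally, change the label of $t_u\cap t_{u'}$ to $j$ for each $u'\neq u$. Assertions (2) and (3) are immediate, as $\tau_i^2=1$.

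The $(d-1)$-cells created in the second round are good. For a cell between two children other than $t_u$, the second round interchanges its two views $\eta$ and $\eta\tau_i$, so it stays good. For the cell $t_u\cap t_{u'}$, let $\eta$ and $\eta\tau_i$ be the views from $t_u$ and from $t_{u'}$ after the first round. After the second round they are $\eta\tau_j$ and $\eta$. So this cell is good with its new label.
\end{proof}

\subsection{Inserting triples}
The \emph{gaps} of a cyclic word are the places between consecutive letters. When several triples are inserted into a gap, later ones may be placed inside earlier ones.

\begin{lem}\label{lem:words}
There is a constant $K=K(k)$ such that every balanced cyclic word over $L$ can be made erasable by inserting at most $K$ triples into each of its gaps.
\end{lem}

\begin{proof}
Cut the cyclic word open to get a balanced word $w=\lambda_1\cdots\lambda_N$. We first ignore the bound. Write $w\red w'$ if $w'$ arises from $w$ by inserting triples and deleting triples and quadruples. An insertion that follows a deletion can be carried out before it instead, at a place outside the block to be deleted. So it suffices to show that $w\red\varnothing$, where $\varnothing$ is the empty word.

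By Fact~\ref{fact:carmichael}, we only have to simulate the insertion of a quadruple. Let $i\neq j$. Inserting two triples gives $\varnothing\red i\,jjj\,ii$. Hence $ij\red ijij\,jjii\red jjii$, and symmetrically $ji\red iijj$. Therefore
\begin{align*}
\varnothing&\red (ij)\,jjii\red jjii\,jjii=j\,(ji)(ij)(ji)\,i\\
&\red j\,(iijj)(jjii)(iijj)\,i\red j\,ii\,j\,i\,jj\,i=ji\,(ijij)\,ji\red jiji,
\end{align*}
as required.

For the bound, fix for each $h\in A_{k+1}$ a word $u_h$ with product $h$, taking the empty word for the identity. Let $\bar u_h$ arise from $u_h$ by reversing it and doubling every letter. Then $\bar u_h$ has product $h^{-1}$, and $\bar u_hu_h$ arises from the empty word by inserting $|u_h|$ triples. Put $h_r=x_{\lambda_1}\cdots x_{\lambda_r}$, so that $h_0=h_N=1$. Inserting $\bar u_{h_r}u_{h_r}$ after $\lambda_r$ for each $r$ turns $w$ into the concatenation of the words
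\[
u_{h_{r-1}}\,\lambda_r\,\bar u_{h_r}\qquad(r=1,\dots,N).
\]
These words are balanced and belong to a finite list that depends only on $k$. Apply the first part to each of them. Every gap of the original word meets at most two of these pieces, which gives the bound.
\end{proof}

\subsection{The characterisation}
Theorem~\ref{thm:main} is contained in the following more detailed statement. For $k=2$, balanced words are already erasable, so (2) below gives the assertion about one round.

\begin{thm}\label{thm:detailed}
For $d,k\geq2$ and a triangulation $C$ of $\Sbb^d$, the following are equivalent.
\begin{enumerate}
\item $C$ is $(d+k)$-colourable.
\item Some triangulation obtained from $C$ in at most $2k-3$ rounds has a balanced labelling.
\item Some triangulation obtained from $C$ in at most $2k-3+d(d+1)K(k)$ rounds has a labelling in which all words are erasable.
\item Some iterated subdivision of $C$ has a labelling in which all words are erasable.
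\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2). Fix a proper $(d+k)$-colouring of $C$ and an orientation of $\Sbb^d$. If $v_0,\dots,v_d$ is a positively oriented ordering of a chamber, then the \emph{sign} of a state $\sigma$ of that chamber is the sign of the permutation
\[
\bigl(\sigma(v_0),\dots,\sigma(v_d),\sigma(1),\dots,\sigma(k-1)\bigr).
\]
In an $i$-subdivision, the children have the opposite sign to their parent. Indeed, replacing $u$ by the centre preserves the orientation, and two entries of the permutation are swapped.

Give every chamber of $C$ a state that extends the colouring, choosing a negative one whenever possible. For $k\geq3$ this is always possible, as we may swap $\sigma(1)$ and $\sigma(2)$. Label all $(d-1)$-cells of $C$ with $1$, and $1$-subdivide all negative chambers. Now all states are positive and all new $(d-1)$-cells are good.

Let $g$ be a $(d-1)$-cell of $C$, with current chambers $g+u$ and $g+u'$ and views $\omega$ and $\omega'$. Appending $u$ and $u'$ to a fixed ordering of $g$ gives one positively and one negatively oriented ordering. Both states are positive, so $\omega^{-1}\omega'$ is odd. Thus $\pi=\omega^{-1}\omega'\tau_1$ is an even permutation of $\{0,\dots,k-1\}$, and $g$ becomes good once $\omega$ is replaced by $\omega\pi$. For $k=2$ we have $\pi=1$, so $g$ is good already.

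Let $k\geq3$. The permutations $\tau_i\tau_j$ with $i\neq j$ are exactly the 3-cycles that move $0$, and $\pi$ is a product of at most $k-2$ of them. To see this, suppose that $\pi$ moves $k-1$, and choose such a 3-cycle $\gamma$ with $\gamma(k-1)=\pi(k-1)$. Then $\gamma^{-1}\pi$ fixes $k-1$, and we continue in this way until only an even permutation of $\{0,1\}$ is left.

So we can make $g$ good by at most $k-2$ applications of Lemma~\ref{lem:twist}, each to the current chamber on the $\omega$-side of $g$. No good cell is spoilt. All chambers of $C$ were subdivided in the first round, so different cells $g$ are treated inside different children, and we can treat them simultaneously. After at most $1+2(k-2)$ rounds all $(d-1)$-cells are good, and the labelling is balanced by Lemma~\ref{lem:transport}.

(2) $\Rightarrow$ (3). Let $C_1$ be the labelled triangulation from (2). To \emph{pad} a chamber $t$ with $i$, we subdivide $t$, then subdivide all its children, and label all new $(d-1)$-cells $i$. Each new $(d-2)$-cell has the word $iii$ or $iiiiii$. At each $(d-2)$-cell of $t$, the chamber $t$ is replaced by four chambers, so a triple $iii$ is inserted into the gap corresponding to $t$. In particular, padding keeps erasable words erasable.

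For each $(d-2)$-cell $f$ of $C_1$, plan insertions into its word in $C_1$ according to Lemma~\ref{lem:words}. Treat these cells one after another. When we reach $f$, earlier paddings may have filled some of its original gaps with words built from triples. In each original gap, carry out the planned insertions by padding, in front of whatever is already there. The word at $f$ is now erasable: first delete the unplanned triples, and then erase the planned word. It stays erasable afterwards.

In the end all words are erasable. At most $\binom{d+1}{2}K$ paddings take place inside each chamber of $C_1$, and each needs two rounds.

(3) $\Rightarrow$ (4) is clear.

(4) $\Rightarrow$ (1). The labelling is balanced, so the iterated subdivision is $(d+k)$-colourable by Lemma~\ref{lem:transport}. Its 1-skeleton contains that of $C$.
\end{proof}

\section{The Prescribed Degree Lemma}\label{sec:degrees}

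Throughout this section, $d$, $S$ and $s$ are as in Lemma~\ref{lem:degrees}. We construct local modifications that raise the degrees of the $d$ facets of a single $(d-1)$-cell, and we show that the possible increments are plentiful enough to bring all degrees to one large element of $S$. We write $e_1,\dots,e_d$ for the unit vectors of $\Zbb^d$ and $\one$ for their sum.

\subsection{Fillings, caps and patches}
A \emph{filling} of a $d$-simplex $\Delta$ is a combinatorial $d$-ball whose boundary is the boundary complex $\partial\Delta$. Unless the filling is $\Delta$ itself, each of its interior cells contains an interior vertex. Together with (T3), this shows that all gluings and replacements below yield triangulations of $\Sbb^d$. We use four fillings.
\begin{itemize}
\item $F_1$ is $\Delta$ itself.
\item $F_2$ arises by subdividing $\Delta$.
\item $F_4$ arises by subdividing $\Delta$ and then all its children.
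\item For $F_5$, colour the chambers of the boundary of the $(d+1)$-dimensional cross-polytope black and white so that adjacent chambers differ. Subdivide the black chambers, and delete one white chamber $\Delta$.
\end{itemize}
In $F_w$, every $(d-2)$-cell of $\Delta$ lies in exactly $w$ chambers, and every interior $(d-2)$-cell has degree $3$ or $6$. For $F_5$ this holds because each $(d-2)$-cell of the cross-polytope lies in two black and two white chambers.

A \emph{cap} is the star of a vertex with exactly $d+1$ neighbours, that is, a copy of $F_2$. It is a cap \emph{on} each $(d-1)$-cell of its boundary. In $F_4$ and in $F_5$ there is a cap on every facet $g$ of $\Delta$, and no two of these $d+1$ caps share a chamber. The cap on $g$ has boundary $\partial(g+y)$ for an interior vertex $y$, and the $(d-2)$-cells of this boundary that contain $y$ have degree $6$.

\begin{dfn}[Patch]
A \emph{patch} is a pair $(Z,g)$, where $Z$ is a triangulation of $\Sbb^d$ and $g$ is a $(d-1)$-cell with a cap on each side, such that every $(d-2)$-cell not contained in $g$ has degree in $S$. If $f_1,\dots,f_d$ are the facets of $g$ in any order, then $(\deg f_1-3,\dots,\deg f_d-3)$ is a \emph{value} of the patch. Let $\Pi\subseteq\Zbb^d$ be the set of all finite sums of values of patches.
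\end{dfn}

The set $\Pi$ is closed under addition and under permuting coordinates.

\begin{lem}\label{lem:apply}
Suppose that a triangulation has a cap on a $(d-1)$-cell $g$ with facets $f_1,\dots,f_d$, and let $z\in\Pi$. Then the interior of the cap can be retriangulated so that each $\deg f_i$ increases by $z_i$, all $(d-2)$-cells in that interior have degree in $S$, and all other degrees are unchanged.
\end{lem}

\begin{proof}
Let the cap have boundary $\partial(g+y)$, and suppose first that $z$ is a value of a patch $(Z,g')$. Let $p$ be the centre of one of the caps on $g'$. Delete the chamber $g'+p$ from $Z$ and put the remaining ball in place of the given cap, identifying $p$ with $y$ and $g'$ with $g$ in the required order.

In the old cap, every boundary $(d-2)$-cell lay in two chambers. For the cells containing $y$ this is still so, since the $(d-2)$-cells containing $p$ have degree $3$ in $Z$. The cell $f_i$ now lies in $(z_i+3)-1$ chambers of the ball, so its degree has increased by $z_i$. The interior $(d-2)$-cells have the same degrees as in $Z$, and these lie in $S$.

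The second cap of $Z$ is now a cap on $g$ inside the new ball. So the step can be repeated, which proves the lemma for sums of values.
\end{proof}

We call this \emph{applying} $z$, or the patch, \emph{at} $g$. Caps that share no chamber with the cap being used are not affected.

\begin{lem}\label{lem:F4}
Let $Z$ be a triangulation of $\Sbb^d$ that contains a copy of $F_4$, and let $f$ be a $(d-2)$-cell in the boundary of that copy. If all $(d-2)$-cells other than $f$ have degree in $S$, then $3\cdot\one+(\deg f-6)e_1\in\Pi$.
\end{lem}

\begin{proof}
Let $v$ be the first centre of the copy of $F_4$. The cell $f+v$ lies between two subdivided children, so it has a cap on each side. Its facets other than $f$ have degree $6$. Hence $(Z,f+v)$ is a patch with the stated value.
\end{proof}

\subsection{Constructing patches}
Glue $F_4$ to $F_2$ along $\partial\Delta$, and call the result $Z_6$. All its degrees are $3$ or $6$, and the $(d-2)$-cells of $\Delta$ have degree $6$. For a facet $g$ of $\Delta$, the pair $(Z_6,g)$ is a patch with value $3\cdot\one$, the \emph{basic patch}. When applying it, we always delete a chamber of $F_2$. Thus applying it at a cell leaves a copy of $F_4$ with that cell in its boundary.

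More generally, every integer $n\geq5$ can be written as $n=w+w'+6r$ with $r\geq0$ and
\[
(w,w')\in\{(4,1),\ (4,2),\ (5,2),\ (4,4),\ (4,5),\ (5,5)\}.
\]
Glue $F_w$ to $F_{w'}$ along $\partial\Delta$. Then apply the basic patch $r$ times at every facet of $\Delta$, using the caps of $F_w$. Call the result $Z_n$. Each $(d-2)$-cell of $\Delta$ lies in two facets of $\Delta$, so it has degree $n$ in $Z_n$. All other degrees are $3$ or $6$.

\begin{lem}\label{lem:values}
\leavevmode
\begin{enumerate}
\item If $M\in S$ and $M\geq11$, then $3\cdot\one+(M-6)e_1\in\Pi$.
\item There is a positive integer $m_0$, not divisible by three, with $3\cdot\one+m_0e_1\in\Pi$.
\item $\Pi$ generates $\Zbb^d$ as a group.
\end{enumerate}
\end{lem}

\begin{proof}
(1) All degrees of $Z_M$ lie in $S$. Since $r\geq1$, the last basic patch leaves a copy of $F_4$ with a boundary cell of degree $M$. Now use Lemma~\ref{lem:F4}.

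(2) If some element $M\geq11$ of $S$ is not divisible by three, this follows from (1). Otherwise $5\leq s\leq10$, and $S$ contains a multiple $M\geq12$ of three. Then $Z_s=F_w\cup F_{w'}$, and all its degrees lie in $S$. Take a facet $g$ of $\Delta$, the cap of $F_w$ on $g$ with boundary $\partial(g+y)$, and a facet $f$ of $g$. This cap is also a cap on $f+y$, and the facets of $f+y$ other than $f$ have degree $6$. Apply the basic patch $(M-6)/3$ times at $f+y$. Those facets now have degree $M$, and $f$ has degree $s+M-6$. Lemma~\ref{lem:F4} gives the assertion with $m_0=s+M-12$.

(3) By (2), the set $\Pi$ contains $\sum_i(3\cdot\one+m_0e_i)=(3d+m_0)\one$. It also contains $3\cdot\one$, and hence it contains $c\one$ for all large integers $c$. Choose $M\in S$ with $M\geq11$ and $(M-9)\one\in\Pi$.

In $Z_6=F_4\cup F_2$, write $\Delta=f+p+q$, let $v$ be the centre of $F_2$, and put $g=f+v$. Replace each of the chambers $g+p$ and $g+q$ by a copy of $F_4$. Then $g$ has a cap on each side. Each replacement adds $3$ to the degrees of the $(d-2)$-cells of the replaced chamber, so the degrees that change are the following.
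\[
\begin{array}{l|cc}
\text{$(d-2)$-cells} & \text{before} & \text{after}\\ \hline
f & 6 & 12\\
\text{the other facets of $g$} & 3 & 9\\
\text{the other facets of $f+p$ and of $f+q$} & 6 & 9\\
\text{the remaining $(d-2)$-cells of $g+p$ and of $g+q$} & 3 & 6
\end{array}
\]
Now apply $(M-9)\one$ at $f+p$ and at $f+q$, using the caps of the original $F_4$. The cells in the third row get degree $M$, and $f$ gets degree $2M-6$. We obtain a patch at $g$ with value $(2M-9,6,\dots,6)$.

Twice the vector in (1) is $(2M-6,6,\dots,6)$. So the group generated by $\Pi$ contains $3e_1$. By (2) it contains $m_0e_1$ as well. It therefore contains $e_1$, and by symmetry every $e_i$.
\end{proof}

\begin{proof}[Proof of the Prescribed Degree Lemma (Lemma~\ref{lem:degrees})]
Let $C$ be a triangulation of $\Sbb^d$. Write $N(f)$ for the degree of a $(d-2)$-cell $f$ in $C$, and $N_0$ for the largest degree. As $S$ is infinite, Lemma~\ref{lem:values}(1) gives an integer $m\geq3dN_0$ such that the vectors $b_i=3\cdot\one+me_i$ lie in $\Pi$. They form a basis of $\mathbb R^d$, in which a vector $z$ has the coordinates
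\begin{equation}\label{eq:coordinates}
\frac1m\Bigl(z_i-\frac{3(z_1+\dots+z_d)}{3d+m}\Bigr)\qquad(i=1,\dots,d).
\end{equation}
These are positive whenever all entries of $z$ lie in $[1/N_0,1]$.

Let $B$ be the lattice spanned by $b_1,\dots,b_d$. The image of $\Pi$ in the finite group $\Zbb^d/B$ is closed under addition, so it is a subgroup. By Lemma~\ref{lem:values}(3) it is the whole group. Fix a finite set $R\subseteq\Pi$ that meets every coset of $B$.

Let $M\in S$ be large. Each $(d-2)$-cell $f$ of $C$ lies in $N(f)$ cells $g$ of dimension $d-1$. So we can choose integers $z_g(f)$ with
\[
\sum_{g\supset f}z_g(f)=M-4N(f)\qquad\text{and}\qquad\Bigl|z_g(f)-\frac{M}{N(f)}\Bigr|\leq5.
\]
For each $g$, this defines a vector $z_g\in\Zbb^d$ indexed by the facets of $g$. Pick $\rho_g\in R$ with $z_g-\rho_g\in B$. The vector $z_g-\rho_g$ differs from $M\cdot(1/N(f))_{f\subset g}$ by an amount bounded independently of $M$. By~\eqref{eq:coordinates}, its integer coordinates in the basis $b_1,\dots,b_d$ are therefore positive once $M$ is large. Hence $z_g\in\Pi$ for every $g$.

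Replace every chamber of $C$ by a copy of $F_4$. Each $(d-2)$-cell $f$ of $C$ now has degree $4N(f)$, and all other degrees are $3$ or $6$. Moreover, there are caps on all $(d-1)$-cells of $C$, no two of which share a chamber. Apply $z_g$ at each such cell $g$. Then every $(d-2)$-cell of $C$ has degree $M$, and all other degrees lie in $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nogo}}\label{sec:nogo}

We first record a well-known family of triangulations with large cliques.

\begin{lem}\label{lem:cyclic}
For $d\geq3$ and $n\geq6$, some triangulation of $\Sbb^d$ contains $K_n$ and has all degrees in $\{3,4,n-2\}$.
\end{lem}

\begin{proof}
For $d=3$, take the boundary of the cyclic 4-polytope with vertex set $\Zbb_n$. By Gale's evenness condition~\cite[Theorem 0.7]{Ziegler}, its chambers are the unions of two disjoint pairs $\{i,i+1\}$ and $\{j,j+1\}$. Two vertices lie in $n-2$ common chambers if their cyclic distance is one, in $3$ if it is two, and in $4$ otherwise. For larger $d$, suspend $d-3$ times. A suspension introduces no new degree other than $4$.
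\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $S$ be as in the first assertion. We test it on three kinds of $(d+3)$-colourable triangulations.

\emph{The set $S$ is infinite.} The $(d-1)$-fold suspension of a cycle of length $2N$ is $(d+1)$-colourable and has a cell of degree $2N$. Subdividing never lowers a degree.

\emph{The set $S$ contains some $s\geq4$ not divisible by three.} The join of the boundaries of a 2-simplex and a $(d-1)$-simplex is a triangulation of $\Sbb^d$ with 1-skeleton $K_{d+3}$. By Theorem~\ref{thm:known}(2), each of its iterated subdivisions has a degree that is not divisible by three. All degrees are at least $3$.

\emph{The set $S$ contains $3$, and it contains $4$ or $6$.} In the boundary of a $(d+1)$-simplex, subdivide a chamber and then one of its children. The result is $(d+2)$-colourable, so it has an iterated subdivision $C'$ with all degrees in $S$. Among all chambers that were subdivided on the way from the boundary of the simplex to $C'$, choose one with the most ancestors. The $(d-2)$-cells through its centre have degree $3$ in $C'$.

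Let $t$ be the parent of this chamber, with centre $v$. At least one child of $t$ has been subdivided, but no grandchild has. For distinct $u_1,u_2,u_3\in t$, the degree in $C'$ of $t-u_1-u_2-u_3+v$ is therefore $3$ plus the number of subdivided chambers among $t_{u_1},t_{u_2},t_{u_3}$. If at least three children have been subdivided, we find a cell of degree $6$. Otherwise at least two of the $d+1\geq4$ children have not been subdivided, and we find a cell of degree $4$.

If $4\in S$, then Lemma~\ref{lem:cyclic} with $n-2\in S$ gives triangulations with all degrees in $S$ and arbitrarily large cliques. If $4\notin S$, then $3,6\in S$ and $s\geq5$. In that case we obtain such triangulations by applying Lemma~\ref{lem:degrees} to those of Lemma~\ref{lem:cyclic}. This proves the first assertion.

Now let $k\geq3$, and suppose that $S$ is as in (1), for subdivisions or for iterated subdivisions. Then $S$ satisfies the hypothesis of the first assertion. So some triangulation with all degrees in $S$ is not $(d+k)$-colourable. As it is a subdivision of itself, this is a contradiction.

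For $k=2$, the multiples of three work in both versions, by Theorem~\ref{thm:main}. For $k=1$, the even numbers work by Theorem~\ref{thm:known}(1), because every non-trivial iterated subdivision has a cell of degree $3$.
\end{proof}

\section{Outlook}\label{sec:outlook}

The proof of Theorem~\ref{thm:main} uses only (T1), (T2) and orientability. The theorem therefore holds for every closed, connected, simply connected combinatorial manifold of dimension at least two.

For $k\geq3$ we use several rounds of subdivision, and we have not determined how many are necessary.

\begin{que}
What is the least number of rounds that suffices in Theorem~\ref{thm:main}, as a function of $d$ and $k$?
\end{que}

In the proof of Theorem~\ref{thm:nogo}, the shape of iterated subdivisions is what forces the small degrees into $S$. Our argument does not cover more general ways of refining a triangulation.

\begin{que}
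Does the first assertion of Theorem~\ref{thm:nogo} remain true if, instead of being subdivided iteratively, the chambers may be replaced by arbitrary fillings?
\end{que}

\end{document}
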